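\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\tp}{\widetilde{\pi}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exe}[thm]{Example}

\title{Magnetic Drinfeld modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
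\keywords{Meromorphic Drinfeld modular forms, Atkin--Swinnerton-Dyer congruences, magnetic forms, hyperderivatives, complex multiplication}
\subjclass{11F52, 11F33, 11G09}

\begin{document}

\begin{abstract}
We study the operators $U_\wp$ on Drinfeld modular forms for $\GL_2(\F_q[\theta])$ which have poles, at separable points, in the Drinfeld upper half-plane. We prove Atkin--Swinnerton-Dyer congruences for them, in every weight $k\geqslant2$ and at ordinary and supersingular primes alike.

\noindent
We then determine the residues of magnetic forms. B\"onisch, Duhr and Maggio conjectured that a classical magnetic form has nonzero residues only at CM points. We show that, in characteristic $p$, the analogous statement is true in weight $k$ if and only if $k-1=cp^e$ with $1\leqslant c<p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=\sum_{n\geqslant1}a_ne^{2\pi inz}$ be a meromorphic modular form of weight $k$ with integer coefficients. It is called {\em $r$-magnetic} if $n^r$ divides $a_n$ for every $n$, that is, if
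\[ U_\ell^sf\equiv0\pmod{\ell^{rs}}\quad\text{for all primes $\ell$ and all $s\geqslant0$}. \]
The first nontrivial example was discovered by Broadhurst and Zudilin \cite{BZ}. Its magnetic property, and that of other forms with poles at CM points such as $\Delta/E_4^2$, was established by means of theta lifts (see \cite{LN}, \cite{PZ} and \cite{LS}).

\noindent
Two general problems have grown out of these examples. One is to relate the action of $U_\ell$ on $f$ to the elliptic curves at its poles. Zhang \cite{Zh} predicted congruences of Atkin--Swinnerton-Dyer type governed by their $(k-2)$-th symmetric powers, and Allen, Long and Saad \cite{ALS} proved congruences of this kind. The other is to decide where a magnetic form can have its poles. B\"onisch, Duhr and Maggio \cite[Conjecture 4.3]{BDM} predicted, in particular, that for magnetic $f$
\begin{equation}\label{e:BDM}
\Res_{z=z_0}z^nf(z)\,dz=0\quad\text{for all }0\leqslant n\leqslant k-2,\ \text{ unless $z_0$ is a CM point.}
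\end{equation}

Here we solve both problems for Drinfeld modular forms for $\GL_2(A)$, where $A=\F_q[\theta]$ and $q$ is a power of a prime $p$. We make no claim about the conjecture in characteristic $0$. Our forms vanish at infinity and are {\em separable}: their coefficients and the $j$-invariants of their poles lie in a finite separable extension $L$ of $K=\F_q(\theta)$. Our congruences, and our notion of magnetic form, concern all but finitely many primes of $L$.

The main tool is the {\em jet} of a form of weight $2-k$, a binary form built from the $E$-expansions of its hyperderivatives (Section \ref{SecForms}). We view it as a function on the module of quasi-logarithms of a Drinfeld module (Section \ref{SecQLog}). We then show that, up to a rapidly decreasing error, the Hecke operator acts on jets as the Frobenius of that module (Section \ref{SecASD}). Magnetic forms are treated in Section \ref{SecMag}.

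\subsection{Congruences}
For a monic prime $\wp\in A$ put $U_\wp F(z)=\wp^{-1}\sum_{b\bmod\wp}F((z+b)/\wp)$. Let $\Pi_\wp$ be the characteristic polynomial of the Hecke operator $T_\wp$, normalized accordingly, on the space $S_{k,m}$ of cusp forms of weight $k$ and type $m$.

Let $\phi_\theta=\theta+g\tau+\Delta\tau^2$ be a Drinfeld module over $L$ with good reduction at a prime $\fP$. Let $\alpha,\beta$ be the roots of its Frobenius polynomial at $\fP$, and let $\chi\in\F_q^*$ be the norm of $-\Delta\bmod\fP$. We put
\begin{equation}\label{e:R}
R_{\phi,\fP}(X):=\prod_{i=0}^{k-2}\left(X-\chi^{m-1}\alpha^i\beta^{k-2-i}\right)\in A[X].
\end{equation}

\begin{thm}[Theorem \ref{t:ASD}]
Let $F$ be a separable meromorphic cusp form of weight $k\geqslant2$ and type $m$, and let $\phi$ run through Drinfeld modules over $L$ representing its poles. For almost all primes $\fP\mid\wp$ of $L$, of residue degree $f$, and for all $s\geqslant0$,
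\[ U_\wp^s\,\Pi_\wp(U_\wp)\prod_\phi R_{\phi,\fP}(U_\wp^f)\,F\equiv0\pmod{\fP^{(k-1)s}} . \]
If all poles have order less than $k$, the congruence holds modulo $\fP^{(k-1)(s+1)}$.
\end{thm}

\subsection{Magnetic forms}
We call $F$ {\em $r$-magnetic} if, for almost all $\fP\mid\wp$, one has $U_\wp^sF\equiv0\pmod{\fP^{rs}}$ for every $s\geqslant0$. A point $z_0$ of the Drinfeld upper half-plane is a {\em CM point} if it is quadratic over $K$. In this case let $\Xi(z_0)$ consist of $z_0$ and its conjugate $\bar z_0$. Otherwise let $\Xi(z_0):=\C_\infty$.

\begin{thm}[Theorem \ref{t:Mag}]\label{t:Intro2}
Let $F$ be as above and let $1\leqslant r\leqslant k-1$. If $F$ is $r$-magnetic, then at every pole $z_0$
\begin{equation}\label{e:Cond}
\Res_{z=z_0}(z-\xi)^nF(z)\,dz=0\quad\text{for all }\xi\in\Xi(z_0)\text{ and all }k-1-r\leqslant n\leqslant k-2 .
\end{equation}
Conversely, if \eqref{e:Cond} holds at every pole, then $\T F$ is $r$-magnetic for every element $\T$ of the Hecke algebra which annihilates $S_{k,m}$.
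\end{thm}

When $S_{k,m}=0$ this characterizes magnetic forms. It also shows that the truth of \eqref{e:BDM} depends on the digits of the weight in base $p$.

\begin{thm}[Corollary \ref{c:BDM}]
Let $k\geqslant2$ and $k\equiv2m\pmod{q-1}$. Statement \eqref{e:BDM} holds for all $1$-magnetic forms of weight $k$ and type $m$ if and only if $k-1=cp^e$ with $1\leqslant c<p$ and $e\geqslant0$. For even $k\geqslant4$, it holds for all $(\frac k2-1)$-magnetic forms of weight $k$ and type $m$ if and only if $\frac k2$ is not a power of $p$.
\end{thm}

\medskip
We close the Introduction with a comparison with earlier work. The closest results are \cite[Theorem 1.1 and Corollary 1.2]{ALS}, which give congruences for classical forms and two-term congruences for CM poles (see also \cite{Bo} and \cite{BGKMR}). They extend the method of Scholl \cite{Sc} and Kazalicki and Scholl \cite{KS}, which relies on the cokernel of the $(k-1)$-th derivative being finite dimensional. This fails in characteristic $p$, and we work instead on the dual side, in weight $2-k$. The results of \cite{ALS} do not contain a converse like the first half of Theorem \ref{t:Intro2}, for which we need a transcendence statement (Proposition \ref{p:Trans}). Residues were used by Choi \cite{Ch} to obtain congruences for Drinfeld modular forms, but we know of no earlier work on either problem above for Drinfeld forms with poles in the upper half-plane.

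\section{Meromorphic Drinfeld modular forms and jets}\label{SecForms}
Let $\C_\infty$ be the completion of an algebraic closure of $K_\infty=\F_q((1/\theta))$, let $K^\sep\subset\C_\infty$ be the separable closure of $K$, and put $\Omega:=\C_\infty-K_\infty$. Let $C$ be the Carlitz module, with exponential $e_C$ and period $\tp$. We write $x=e_C(\tp z)$, $u=1/x$ and $[n]=\theta^{q^n}-\theta$.

We use the series $g=1+\cdots$, $h=-u+\cdots$ and $E=u+\cdots$ in $A[[u]]$, normalized as in \cite{G1}. The first two are modular forms of weights $q-1$, $q+1$ and types $0$, $1$, and $E$ is the false Eisenstein series. Put $\Delta=-h^{q-1}$ and $j=g^{q+1}/\Delta$. The lattice $\Lambda_z=\tp(Az+A)$ has Drinfeld module $\theta+g\tau+\Delta\tau^2$.

A {\em meromorphic form} of weight $\kappa$ and type $m$ is a function $g^ah^b\psi(j)$, where $\psi$ is rational, $a(q-1)+b(q+1)=\kappa$ and $b\equiv m\pmod{q-1}$. It is {\em weakly holomorphic} if it lies in $\C_\infty[g,h^{\pm1}]$, and it is a {\em meromorphic cusp form} if it vanishes at $u=0$. It is {\em separable} if the coefficients and the finite poles of $\psi$ lie in $K^\sep$.

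The monomials $g^ah^b$ of a given weight begin with $\pm u^b$ for distinct $b$. Hence rationality, integrality and congruences for a weakly holomorphic form can be read off its $u$-expansion. We call this the {\em expansion principle}.

Throughout we fix $k\geqslant2$ and $m$ with $k\equiv2m\pmod{q-1}$, and we put $w:=k-2$. There is a unique monomial $G_0=g^{a_0}h^{b_0}$ of weight $-w$ and type $1-m$ with $0\leqslant a_0\leqslant q$. It satisfies $b_0\leqslant0$ and $w\equiv2a_0\pmod{q+1}$. The module
\[ \cG:=G_0\,A[j] \]
consists of all weakly holomorphic forms of this weight and type with expansion in $A((u))$.

The letter $\wp$ denotes a monic prime of degree $d$. We put $Q:=q^d$, and $v$ is the valuation with $v(\wp)=1$. The valuation of a series or a polynomial is the least valuation of its coefficients.

\subsection{Hecke operators}
Write $U=U_\wp$ and $Vf(z)=f(\wp z)$. The Hecke operators in weights $k$ and $2-k$ are, in our normalization,
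\[ T=T_\wp:=U+\wp^{k-1}V\qquad\text{and}\qquad T^*:=V+\wp^{k-1}U . \]
The {\em Hecke algebra} is the commutative $A$-algebra generated by the $T_\wp$ acting on meromorphic forms. Let $\{f,f'\}$ be the coefficient of $u$ in $ff'$.

\begin{lem}\label{l:UV}
The operators $U$ and $V$ preserve $A((u))$ and $uA[[u]]$. Moreover, $UV=0$ and $\{Uf,f'\}=\{f,Vf'\}$. In particular, $T^*\cG\subseteq\cG$ and $\{Tf,f'\}=\{f,T^*f'\}$.
\end{lem}

\begin{proof}
We have $Vx=C_\wp(x)$. The elements $x^iC_\wp(x)^n$, with $0\leqslant i<Q$ and $n\in\Z$, form a topological basis of $A((u))$, and those with $n<0$ form one of $uA[[u]]$. The values $x((z+b)/\wp)$ are the roots of the monic polynomial $C_\wp(y)-x$, whose derivative is $\wp$. By Euler's formula, $U(x^iC_\wp(x)^n)$ equals $x^n$ if $i=Q-1$, and $0$ otherwise. This gives the first assertions, and it shows that $U$ preserves the coefficient of $u$. The adjunction follows from $U(f\cdot Vf')=Uf\cdot f'$.
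\end{proof}

From $UV=0$ we get $UT=U^2$, hence $T^{s+1}=U^{s+1}+\wp^{k-1}VT^s$. By induction, for $r\leqslant k-1$ and any $c$,
\begin{equation}\label{e:UT}
v(T^sf)\geqslant rs+c\ \text{ for all }s\geqslant0\quad\Longleftrightarrow\quad v(U^sf)\geqslant rs+c\ \text{ for all }s\geqslant0 .
\end{equation}

\subsection{Hyperderivatives and $E$-expansions}
Define the hyperderivatives $D_n$ by
\[ f(z-\e/\tp)=\sum_{n\geqslant0}(D_nf)(z)\,\e^n . \]
Then $D_1=u^2\frac{d}{du}$ and $D_nV=\wp^nVD_n$. By \cite[\S8]{G1} we have $D_1g=-Eg-h$ and $D_1h=Eh$, so that $D_1j=g^qh^{2-q}$.

Let $G$ be a modular form of weight $\kappa$. Then $D_nG$ is quasi-modular, so it is uniquely a polynomial in $E$ with modular coefficients (see \cite{BP} and \cite[Theorem 3.2]{BVV}). Let $\partial_nG$ be the constant term of this polynomial. It has weight $\kappa+2n$, and its type is that of $G$ plus $n$. By \cite[Proposition 3.1]{BP} and \cite[Propositions 3.1 and 4.1]{BVV},
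\[ \partial_nG=\sum_{i=0}^n\binom{n+\kappa-1}{i}(-E)^iD_{n-i}G \]
(for the classical counterpart see \cite[\S5]{Za}). Equivalently,
\begin{equation}\label{e:Serre}
\sum_n\partial_nG\,\e^n=\sum_nD_nG\,\frac{\e^n}{(1+E\e)^{\kappa+n}},\qquad
\sum_nD_nG\,\e^n=\sum_n\partial_nG\,\frac{\e^n}{(1-E\e)^{\kappa+n}} .
\end{equation}
These series are multiplicative in $G$, so the $\partial_n$ and \eqref{e:Serre} extend to weakly holomorphic forms. Note that $\partial_1$ is the derivation with $\partial_1g=-h$ and $\partial_1h=0$.

Put $\delta_0:=0$ and $\delta_n:=\lfloor\frac{n-1}{Q-1}\rfloor$ for $n\geqslant1$. The $D_n$ are induced by the substitution $u\mapsto u/(1-ue_C(\e))$, and the coefficient of $\e^{q^i}$ in $e_C(\e)$ has valuation at least $-\frac{q^i-1}{Q-1}$. Therefore (compare \cite{PaZe})
\begin{equation}\label{e:Denom}
v(D_nf)\geqslant v(f)-\delta_n\qquad\text{and}\qquad v(\partial_nG)\geqslant v(G)-\delta_n .
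\end{equation}

\begin{lem}\label{l:Iter}
Let $G\in\cG$ and put $H_s:=(T^*)^sG$. Then
\begin{enumerate}[{\bf 1.}]
\item $H_{s+1}\equiv VH_s\pmod{\wp^{(k-1)(s+1)}}$;
\item $v(\partial_nH_s)\geqslant(k-1)s-\delta_n$ for all $n\geqslant k-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $UV=0$, we have $H_s=\sum_{i=0}^s\wp^{(k-1)i}V^{s-i}U^iG$, which gives {\bf 1}. Moreover,
\[ D_nH_s=\sum_{i=0}^s\wp^{(k-1)i+n(s-i)}V^{s-i}D_nU^iG , \]
so the bound of {\bf 2} holds for $D_nH_s$. Now use the first identity of \eqref{e:Serre} with $\kappa=-w$. The terms of index at most $w$ on its right are polynomials in $\e$ of degree at most $w$. Hence, for $n>w$, the form $\partial_nH_s$ is an $\F_p[E]$-linear combination of the $D_iH_s$ with $w<i\leqslant n$.
\end{proof}

We keep the notation $H_s$ from now on.

\subsection{Jets and residues}
A {\em point} over an $A$-algebra $B$ is a pair $P=(g_P,h_P)\in B\times B^*$. It defines the Drinfeld module $\phi^P_\theta=\theta+g_P\tau+\Delta_P\tau^2$, where $\Delta_P=-h_P^{q-1}$. For $\lambda\in B^*$ put $\lambda P:=(\lambda^{q-1}g_P,\lambda^{q+1}h_P)$. If $B$ is a $K$-algebra, we also put
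\[ P(\e):=\Big(\sum_n\partial_ng(P)\e^n,\ \sum_n\partial_nh(P)\e^n\Big)=(g_P-h_P\e,\ h_P)+O(\e^2). \]
Then $G(P(\e))=\sum_n\partial_nG(P)\e^n$ for weakly holomorphic $G$. Over a field, the series $j(P(\e))-j(P)$ has order $1$ if $g_P\neq0$, and order $q+1$ if $g_P=0$.

\begin{defin}
The {\em jet} of $G\in\cG$ at $P$ is the binary form
\[ J_PG:=\sum_{n=0}^w\partial_nG(P)\,X^{w-n}Y^n . \]
Let $F$ be a meromorphic form of weight $k$ and write $F(P(\e))=\sum_nc_n(P)\e^{-n-1}$. The {\em residue} of $F$ at $P$ is the linear map $\rho_P$ on binary forms of degree $w$ given by $\rho_P(X^{w-n}Y^n)=c_n(P)$.
\end{defin}

\begin{prop}\label{p:Res}
Let $F$ be a meromorphic form of weight $k$ and type $m$. Choose one point $P$ for each $j$-invariant of a pole of $F$ in $\Omega$. Then, for all $G\in\cG$,
\[ \{F,G\}=\sum_P\sum_{n\geqslant0}c_n(P)\,\partial_nG(P). \]
\end{prop}

\begin{proof}
Write $FG=\psi(j)D_1j$, with $\psi$ rational. The differential $\psi(j)\,dj$ pulls back to $FG\,du/u^2$ at infinity, with ramification index $q-1$. By the residue theorem, $\{F,G\}$ is therefore the sum of its residues at finite points. Since $D_nD_1=(n+1)D_{n+1}$, we have $\frac{d}{d\e}j(P(\e))=(D_1j)(P(\e))$. Hence, for any point $P$, the differential pulls back to $F(P(\e))G(P(\e))\,d\e$. Here the ramification index is congruent to $1$ modulo $p$, so the residue is unchanged.
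\end{proof}

\begin{lem}\label{l:Dual}
Let $\cO$ be an $A$-algebra, and let $f\in u\cO[[u]]$ involve only exponents congruent to $m$ modulo $q-1$. If $\{f,G\}\in\wp^N\cO$ for all $G\in\cG$, then $f$ is congruent modulo $\wp^N$ to an $\cO$-linear combination of monomials $g^ah^b\in S_{k,m}$.
\end{lem}

\begin{proof}
For $i\geqslant1$, the form $j^{i-1}D_1j/G_0$ is, up to sign, a monomial holomorphic on $\Omega$, and it has order $1-b_0-i(q-1)$ in $u$. If this order is positive it lies in $S_{k,m}$, and it is orthogonal to $\cG$ by Proposition \ref{p:Res}. Subtracting such forms, we may assume $f=O(u^{1-b_0})$. Pairing successively with $G_0,G_0j,G_0j^2,\dots$ shows that every coefficient of $f$ lies in $\wp^N\cO$.
\end{proof}

\section{The module of quasi-logarithms}\label{SecQLog}
From here on we assume $Q>k$. An $A$-algebra $B$ is {\em admissible} if it is $\wp$-adically complete, separated and without $\wp$-torsion. For $b\in B[1/\wp]$ we put $v(b):=\sup\{n:b\in\wp^nB\}$.

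The module introduced below is the de Rham module of \cite{G2}, presented in the manner of Katz's description of Dieudonn\'e modules \cite{Ka} (see also \cite{GH}). We prove what we need directly.

Let $\omega=\sum_n\omega_n\tau^n$ be the logarithm of $\theta+g\tau+\Delta\tau^2$, so that $\omega_n$ is a modular form of weight $q^n-1$ and type $0$. Put $\eta:=\sum_n(\partial_1\omega_n)\tau^n$. The coefficients of both series satisfy
\begin{equation}\label{e:Rec}
[n]\,y_n+g^{q^{n-1}}y_{n-1}+\Delta^{q^{n-2}}y_{n-2}=0\qquad(n\geqslant2),
\end{equation}
with $(\omega_0,\omega_1)=(1,-g/[1])$ and $(\eta_0,\eta_1)=(0,h/[1])$. In particular, $v(\omega_n)$ and $v(\eta_n)$ are at least $-n$.

\begin{defin}
Let $B$ be admissible. A series $y=\sum_ny_n\tau^n$ over $B[1/\wp]$ is {\em null} if $v(y_n)/n\to\infty$. Let $\cN$ be the module of series with $v(y_n)\geqslant-c(n+1)$ for some $c$, modulo null series. For a point $P$ over $B$ we define the submodules
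\[ \cD(P):=B\,\omega(P)+B\,\eta(P)\qquad\text{and}\qquad\cD^1(P):=B\,\omega(P)+\wp\cD(P)\qquad\text{of }\cN . \]
\end{defin}

The ring $B[\tau]$ acts on $\cN$ by composition on the right. Since $y\circ\wp=\sum_ny_n\wp^{q^n}\tau^n$ is null, this action factors through $(B/\wp)[\tau]$.

\begin{lem}\label{l:D}
Let $P$ be a point over an admissible algebra.
\begin{enumerate}[{\bf 1.}]
\item The module $\cD(P)$ is free with basis $\omega(P),\eta(P)$.
\item $\cD(P)[1/\wp]=\{y\in\cN:\ y\phi^P_\theta=\theta y\}$.
\item If $P'\equiv P\pmod\wp$, then $\cD(P')=\cD(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Delta_P$ is a unit, the quantity $\min\{v(y_n),v(y_{n+1})\}$ is non-increasing along any solution of \eqref{e:Rec}. So a null solution is zero, which proves {\bf 1}.

\noindent
Put $\nabla y:=y\phi^P_\theta-\theta y$. On series, the kernel of $\nabla$ is spanned by $\omega(P)$, and $\nabla\eta(P)=h_P\tau$. Suppose that $y_0\in B$ and that $\nabla y=\sum_{n\geqslant1}b_n\tau^n$ is null, with all $b_n\in B$. We claim that the class of $y$ lies in $\cD(P)$. We have
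\[ \nabla\tau^n=[n]\tau^n+g_P^{q^n}\tau^{n+1}+\Delta_P^{q^n}\tau^{n+2}, \]
so for $n\geqslant1$ there is $p_n\in B[\tau]$, of degree less than $n$, with $\tau^n-\nabla p_n\in B\tau$. The series $y'=\sum_nb_np_n$ is null and has coefficients in $B$, and $\nabla(y-y')\in B\tau$. Hence $y-y'\in B\,\omega(P)+B\,\eta(P)$.

\noindent
The claim gives {\bf 2} after multiplying by a power of $\wp$. It also applies to $y=\omega(P')$ and $y=\eta(P')$, because $y(\phi^P_\theta-\phi_\theta^{P'})$ is null and has coefficients in $B$. This gives {\bf 3}.
\end{proof}

We regard a binary form $J(X,Y)$ as the polynomial function $X\omega(P)+Y\eta(P)\mapsto J(X,Y)$ on $\cD(P)$. Congruences between forms on a free module are meant coefficientwise in a basis. Composition with $\lambda\in B^*$ defines an isomorphism
\begin{equation}\label{e:Scale}
\cD(P)\longrightarrow\cD(\lambda P),\qquad\omega(P)\mapsto\lambda\,\omega(\lambda P),\quad\eta(P)\mapsto\lambda^{-1}\eta(\lambda P).
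\end{equation}
Comparing weights, one sees that it identifies $J_PG$ with $J_{\lambda P}G$, and $\rho_P$ with $\rho_{\lambda P}$.

\subsection{Flat coordinates}
For $X\in1+\wp B$ and $Y\in\wp B$ put $P[X,Y]:=X^{-1}P(Y/X)$. This converges by \eqref{e:Denom}, and for a weakly holomorphic $G$ of weight $\kappa$
\begin{equation}\label{e:Taylor}
G(P[X,Y])=\sum_{n\geqslant0}\partial_nG(P)\,X^{-\kappa-n}Y^n .
\end{equation}

\begin{lem}\label{l:Flat}
Every point $P'\equiv P\pmod\wp$ is of the form $P[X,Y]$, and then
\[ \omega(P')=X\omega(P)+Y\eta(P)\quad\text{in }\cN . \]
In particular, $\cD^1(P')=\cD^1(P)$.
\end{lem}

\begin{proof}
As $Q\geqslant3$, we have $n-\delta_n\geqslant\max\{2,n/2\}$ for $n\geqslant2$. Hence $\wp^{-1}(P[1+\wp a,\wp b]-P)$ is a pair of restricted power series in $a,b$, congruent to $(g_Pa-h_Pb,\,-h_Pa)$ modulo $\wp$. This linear map is invertible, so Hensel's lemma gives the first assertion.

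\noindent
For $n\geqslant1$, the form $-\omega_n$ is the sum of $\mu\cdot\mu^{-q^n}$ over the nonzero $\mu\in\Lambda_z$ (see \cite[\S2]{G1}). Each $\mu$ is linear in $z$, so $D_i\omega_n=0$ for $2\leqslant i<q^n$. Reading the first identity of \eqref{e:Serre} modulo $\e^{q^n}$, we find
\begin{equation}\label{e:Eta}
\eta_n=D_1\omega_n+E\omega_n\qquad\text{and}\qquad\partial_i\omega_n=0\ \text{ for }2\leqslant i<q^n .
\end{equation}
Since $X^{q^n}\equiv1\pmod{\wp^{q^n}}$, Equations \eqref{e:Taylor} and \eqref{e:Denom} show that $\omega_n(P')-X\omega_n(P)-Y\eta_n(P)$ has valuation at least $q^n/2-n$.
\end{proof}

\subsection{The Frobenius operator}
Define a linear bijection $\Phi$ of $\cN$ by
\[ (\Phi y)_n:=\wp\,y_{n+d} . \]
Thus $(\Phi y)\tau^d=\wp y$. For $\iota\in B[\tau]$ we have
\begin{equation}\label{e:PhiComm}
\Phi(y\iota)=(\Phi y)\,\iota^{(d)},
\end{equation}
where the superscript $(n)$ raises coefficients to the power $q^n$. Let $P'$ be any point congruent to $P^{(d)}=(g_P^Q,h_P^Q)$ modulo $\wp$. By \eqref{e:PhiComm} and Lemma \ref{l:D}.{\bf 2}, $\Phi$ maps $\cD(P)[1/\wp]$ isomorphically onto $\cD(P')[1/\wp]$.

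The {\em Tate point} is $P_u:=(g(u),h(u))$, over the $\wp$-adic completion of $A((u))$. Since $C_\wp\equiv\tau^d\pmod\wp$, we have $VP_u\equiv P_u^{(d)}\pmod\wp$.

\begin{lem}\label{l:Tate}
At the Tate point, $\Phi\omega=V\omega$ and $\Phi(D_1\omega)=\wp\,VD_1\omega$.
\end{lem}

\begin{proof}
The inclusion $\wp\Lambda_z\subset\Lambda_{\wp z}$ gives an isogeny $\iota$ with $(V\omega)\iota=\wp\,\omega$. The exponential of $\Lambda_z$ is $e_C(y)\prod_{a\neq0}(1-e_C(y)u(az))$. So the nonzero roots of $\iota$ are the series $\mu\prod_{a\neq0}(1-\mu u(az))$, where $\mu$ runs through the nonzero roots of $C_\wp$. The linear coefficient of $\iota$ is $\wp=\prod_\mu(-\mu)$, and every $\mu$ has positive valuation. Hence $\iota$ has coefficients in $A[[u]]$ and $\iota\equiv\tau^d\pmod\wp$. This proves the first formula. The second follows by applying $D_1$, which preserves null series.
\end{proof}

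\section{Atkin--Swinnerton-Dyer congruences}\label{SecASD}
We first compare $T^*$ with $\Phi$, and then dualize.

\subsection{Hecke operators on jets}
Fix $G\in\cG$ and $s\geqslant0$, and put $N:=(k-1)(s+1)$. Since $Q>k$, we have $\delta_n=0$ for $n\leqslant k-1$.

\begin{lem}\label{l:Near}
If $P'\equiv P\pmod\wp$, then $J_PH_s\equiv J_{P'}H_s\pmod{\wp^N}$ as forms on $\cD^1(P)$.
\end{lem}

\begin{proof}
For $n\geqslant k-1$ we have $n-\delta_n\geqslant k-1$. By \eqref{e:Taylor}, Lemma \ref{l:Iter}.{\bf 2} and Lemma \ref{l:Flat},
\[ H_s(P'')\equiv(J_PH_s)(\omega(P''))\pmod{\wp^N}\quad\text{whenever }P''\equiv P\pmod\wp . \]
The same holds with $P'$ in place of $P$. Take $P''=P'[1,\wp b]$, over the completion of the polynomial ring $B[b]$. Then $\omega(P'')=\omega(P')+b\cdot\wp\eta(P')$, and it remains to compare the coefficients of the powers of $b$.
\end{proof}

\begin{thm}\label{t:Jets}
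Let $P$ be a point over an admissible algebra, and let $P'\equiv P^{(d)}\pmod\wp$. Then $\Phi\,\cD(P)=\cD^1(P')$ and, as forms on $\cD(P)$,
\[ J_PH_{s+1}\equiv(J_{P'}H_s)\circ\Phi\pmod{\wp^{(k-1)(s+1)}} . \]
\end{thm}

\begin{proof}
By Lemmas \ref{l:Flat} and \ref{l:Near}, the statement does not depend on the choice of $P'$. It is stable under base change and, by \eqref{e:Scale} and \eqref{e:PhiComm}, under $P\mapsto\lambda P$.

\noindent
Consider first $P=P_u$ and $P'=VP_u$. By \eqref{e:Eta}, the classes $\omega$ and $D_1\omega=\eta-E\omega$ form a basis of $\cD(P)$. Lemma \ref{l:Tate} shows that $\Phi$ sends it to a basis of $\cD^1(P')$. For $H\in\cG$, the second identity of \eqref{e:Serre} gives
\[ (J_PH)(X\omega+YD_1\omega)=\sum_{n=0}^w\partial_nH\,(X-EY)^{w-n}Y^n=\sum_{n=0}^wD_nH\,X^{w-n}Y^n . \]
Applying $V$ and Lemma \ref{l:Tate}, we obtain
\[ (J_{P'}H_s)\big(\Phi(X\omega+YD_1\omega)\big)=\sum_{n=0}^w\wp^nVD_nH_s\,X^{w-n}Y^n=\sum_{n=0}^wD_n(VH_s)\,X^{w-n}Y^n . \]
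The congruence now follows from Lemma \ref{l:Iter}.{\bf 1} and \eqref{e:Denom}.

\noindent
Hence the theorem holds for $\lambda P_u$ over the completion $B_1$ of $A((u))[\lambda^{\pm1}]$, where $\lambda$ is an indeterminate. Let $B_0$ be the completion of $A[g,h^{\pm1}]$. The homomorphism $B_0\to B_1$ defined by $\lambda P_u$ is injective modulo $\wp$, by the expansion principle, so it preserves $v$. For the point $(g,h)$ over $B_0$, the theorem asserts lower bounds for the valuations of finitely many elements of $B_0[1/\wp]$: the entries of the matrices of $\Phi$ and $\Phi^{-1}$, and the coefficients of a difference of forms. These bounds hold in $B_1$, hence in $B_0$. Finally, every point is a base change of this one.
\end{proof}

In particular, $\wp\Phi^{-1}$ maps $\cD(P')$ into $\cD(P)$, and $\det\Phi$ is $\wp$ times a unit.

\subsection{The congruences}\label{s:Cong}
Let $F$ be a separable meromorphic cusp form of weight $k$ and type $m$. Choose points $P$ over $K^\sep$ as in Proposition \ref{p:Res}, and call them the {\em poles} of $F$. Let $L/K$ be a finite separable extension over which $F$ and all the $\phi^P$ are defined.

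\begin{defin}
A prime $\fP\mid\wp$ of $L$ is {\em good} if it is unramified over $K$, if $Q$ exceeds $k$ and the orders of the poles, and if the $u$-expansion of $F$ and the elements $g_P$, $\Delta_P^{\pm1}$ and $c_n(P)$ (for $n\geqslant0$) are integral above $\fP$.
\end{defin}

Almost all primes are good. For a good prime, let $\cO$ be the ring of integers of the completed maximal unramified extension of $L_\fP$. Let $\sigma$ be the continuous $A$-automorphism of $\cO$ which lifts $b\mapsto b^Q$. After choosing an embedding, the poles are points over $\cO$, and Theorem \ref{t:Jets} applies with $P'=\sigma P$. By Proposition \ref{p:Res} and Lemmas \ref{l:UV} and \ref{l:Iter}.{\bf 2},
\begin{equation}\label{e:Pair}
\{T^sF,G\}=\{F,H_s\}\equiv\sum_P\rho_P(J_PH_s)\pmod{\wp^{(k-1)s}} .
\end{equation}
This is an equality if all poles have order less than $k$. We put $c:=k-1$ in that case, and $c:=0$ otherwise.

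\begin{thm}\label{t:ASD}
Let $\fP$ be a good prime of residue degree $f$, and put $R(X):=\prod_PR_{\phi^P,\fP}(X^f)$, with the notation of \eqref{e:R}. Then, for all $s\geqslant0$,
\[ U^s\,\Pi_\wp(U)R(U)F\equiv0\pmod{\fP^{(k-1)s+c}} . \]
\end{thm}

\begin{proof}
Fix a pole $P$, and let $X^2-aX+b=(X-\alpha)(X-\beta)$ be the Frobenius polynomial of $\phi=\phi^P$ at $\fP$. Then $b=\chi^{-1}\wp^f$ by \cite[Theorem 2.11]{G3}, and $\tau^{2df}-\phi_a\tau^{df}+\phi_b\equiv0\pmod\fP$. On $\cD(P)$, composition with $\tau^{df}$ is $\wp^f\Phi^{-f}$, while $\phi_a$ and $\phi_b$ act as the scalars $a$ and $b$. Hence
\begin{equation}\label{e:CharPol}
(\Phi^f-\chi\alpha)(\Phi^f-\chi\beta)=0\quad\text{on }\cD(P).
\end{equation}
We have $\sigma^fP=(g_P,\chi h_P)$. Comparing types, we find $\eta(\sigma^fP)=\chi\eta(P)$ and $J_{\sigma^fP}H_s=\chi^{1-m}J_PH_s$ as forms on $\cD(P)$. Applying Theorem \ref{t:Jets} $f$ times gives
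\[ J_PH_{s+f}\equiv\chi^{1-m}(J_PH_s)\circ\Phi^f\pmod{\wp^{(k-1)(s+1)}} . \]
Since $w\equiv2m-2\pmod{q-1}$, the operator $J\mapsto\chi^{1-m}J\circ\Phi^f$ on forms of degree $w$ is annihilated by $R_{\phi,\fP}$. Indeed, by \eqref{e:CharPol} it is diagonalizable with eigenvalues among the roots of $R_{\phi,\fP}$ if $\alpha\neq\beta$, and it has characteristic polynomial $R_{\phi,\fP}$ if $\alpha=\beta$.

\noindent
Now \eqref{e:Pair} shows that $v(\{T^sR(T)F,G\})\geqslant(k-1)s+c$ for all $s$ and $G$. By Lemma \ref{l:Dual}, $T^sR(T)F$ is congruent to a cusp form to the same precision. Thus $F':=\Pi_\wp(T)R(T)F$ satisfies $v(T^sF')\geqslant(k-1)s+c$, and by \eqref{e:UT} the same bound holds for $U^sF'$. For $s\geqslant1$ we have $U^sF'=U^s\Pi_\wp(U)R(U)F$, because $UT=U^2$. For $s=0$ we use $T\equiv U\pmod{\wp^{k-1}}$.
\end{proof}

\begin{exe}\label{x:Ell}
Let $F=(h/g)^n$ with $1\leqslant n\leqslant q-1$, so that $k=2n$, $m=n$ and $S_{k,m}=0$. The only pole is $P=(0,1)$, and every prime with $Q>2n$ is good. Up to sign, $\rho_P$ extracts the coefficient of $(XY)^{n-1}$ (see the proof of Lemma \ref{l:Span}). The series $\omega(P)$ involves only even powers of $\tau$, and $\eta(P)$ only odd powers. So $\Phi$ is diagonal for even $d$ and antidiagonal for odd $d$, and $\det\Phi=\wp$ by \eqref{e:CharPol}. The previous proof then applies with $R(X)=X-((-1)^d\wp)^{n-1}$, and gives
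\[ U^{s+1}F\equiv\big((-1)^d\wp\big)^{n-1}U^sF\pmod{\wp^{(2n-1)(s+1)}} . \]
Thus $(h/g)^n$ is $(n-1)$-magnetic. The form $h^2/g^2$ is the counterpart of $\Delta/E_4^2$.
\end{exe}

\section{Residues of magnetic forms}\label{SecMag}
We keep the notation of Section \ref{s:Cong} and fix $1\leqslant r\leqslant k-1$. The endomorphisms of a Drinfeld module over $K^\sep$ are defined over $K^\sep$ (see \cite[\S4.7]{Go}). We enlarge $L$ so that the poles $P$ and all endomorphisms of the $\phi^P$ are defined over $L$.

\subsection{A local criterion}
We need to separate the contributions of the poles to \eqref{e:Pair}. If $g_P\neq0$, let $M_P$ be the module of all binary forms of degree $w$ over $\cO$. If $g_P=0$, let $M_P$ be the span of the $X^{w-n}Y^n$ with $n\equiv a_0\pmod{q+1}$.

\begin{lem}\label{l:Span}
The residue $\rho_P$ vanishes on the monomials outside $M_P$. For almost all $\fP$, the tuples $(J_PG)_P$ with $G\in\cG$ span $\bigoplus_PM_P$ over $\cO$.
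\end{lem}

\begin{proof}
Let $g_P=0$ and $\lambda\in\F_{q^2}^*$. The substitution $(g,h)\mapsto(\lambda^{q-1}g,h)$ fixes $P$, and it multiplies a form of weight $\kappa$ and type $m'$ by $\lambda^{\kappa-(q+1)m'}$. Applying this to $\partial_ng$ and $\partial_nh$, we see that $\e^{-1}g(P(\e))$ and $h(P(\e))$ are series in $\e^{q+1}$. Hence the exponents in $G(P(\e))$ are congruent to $a_0$ modulo $q+1$. Since $FG_0/D_1j\in L(j)$, those in $F(P(\e))$ are congruent to $-1-a_0$. This proves the first assertion, and it shows that $J_PG\in M_P$.

\noindent
Along $P(\e)$, the form $G_0(j-j(P))^i$ has order $i$ if $g_P\neq0$, and order $a_0+(q+1)i$ if $g_P=0$. By the Chinese remainder theorem, the second assertion holds with $L$ in place of $\cO$. It therefore holds for almost all $\fP$.
\end{proof}

\begin{prop}\label{p:Crit}
For almost all $\fP$, the following statements are equivalent.
\begin{enumerate}[{\bf 1.}]
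\item $v(\{T^sF,G\})\geqslant rs$ for all $s\geqslant0$ and all $G\in\cG$.
\item $v(\rho_P(J\circ\Phi^s))\geqslant rs$ for all $s\geqslant0$, all poles $P$ and all integral forms $J$ of degree $w$ on $\cD(\sigma^sP)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $s$ and $G$. On $\cD(\sigma^sP)$ consider the forms $(J_{\sigma^{s-i}P}H_i)\circ\Phi^{-i}$ for $i\geqslant0$. By Theorem \ref{t:Jets}, the $i$-th form differs from the previous one by $\wp^{(k-1)i}J_i\circ\Phi^{-i}$, with $J_i$ integral. This difference has valuation at least $(k-1)i-wi=i$. So the forms converge to an integral form $J_P^\infty(G)$, congruent to $J_{\sigma^sP}G$ modulo $\wp$. Moreover,
\[ J^\infty_P(G)\circ\Phi^s-J_PH_s=\sum_{i>s}\wp^{(k-1)i}J_i\circ\Phi^{s-i}\equiv0\pmod{\wp^{(k-1)s}} . \]
Hence \eqref{e:Pair} becomes
\[ \{T^sF,G\}\equiv\sum_P\rho_P\big(J_P^\infty(G)\circ\Phi^s\big)\pmod{\wp^{(k-1)s}}, \]
and {\bf 2} implies {\bf 1}.

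\noindent
If $g_P=0$, then $\Phi$ is diagonal or antidiagonal, as in Example \ref{x:Ell}. Since $w\equiv2a_0\pmod{q+1}$, composition with $\Phi^{\pm1}$ permutes the monomials in $M_P$ up to scalars, and also those outside $M_P$. Thus $J_P^\infty(G)\in M_P$ in all cases, and {\bf 2} need only be checked for $J\in M_P$. Apply $\sigma^s$ to Lemma \ref{l:Span}. By Nakayama's lemma, the tuples $(J_P^\infty(G))_P$ span $\bigoplus_PM_P$. Therefore {\bf 1} implies {\bf 2}.
\end{proof}

\subsection{Lines and CM points}
For a point $P$ over a field containing $K$, let $\cD(P)$ be the plane spanned by $\omega(P)$ and $\eta(P)$ modulo polynomials in $\tau$. Polynomials are null, so a relation over $L$ in this plane remains true over $\cO[1/\wp]$.

Let $\ell$ be a line in $\cD(P)$, over any extension field, and let $\Lambda_\ell$ be a linear form with kernel $\ell$. We say that {\em $\rho_P$ vanishes along $\ell$} if it annihilates all forms of degree $w$ divisible by $\Lambda_\ell^{k-1-r}$. For a pole $P$, this is a closed condition on $\ell$, defined over $L$.

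Let $z_0\in\Omega$ satisfy $j(z_0)=j(P)$. Replacing $h_P$ by an $\F_q^*$-multiple, we may assume that $P=\lambda P_0$, where $P_0=(g(z_0),h(z_0))$ and $\lambda\in\C_\infty^*$. We identify $\cD(P)$ with $\cD(P_0)$ by \eqref{e:Scale}. Write $\dot\omega=d\omega/dz$. For $\xi\in\C_\infty$, let $\ell_\xi$ be the line spanned by $\omega(z_0)+(\xi-z_0)\dot\omega(z_0)$. These are all the lines but one.

\begin{lem}\label{l:Dict}\
\begin{enumerate}[{\bf 1.}]
\item The residue $\rho_P$ vanishes along $\ell_\xi$ if and only if $\Res_{z=z_0}(z-\xi)^nF\,dz=0$ for $k-1-r\leqslant n\leqslant k-2$.
\item If $z_0$ is a CM point, then $\ell_{z_0}$ and $\ell_{\bar z_0}$ are defined over $L$. They are the eigenlines of an endomorphism $\iota$ of $\phi^P$, whose eigenvalues $\nu\neq\bar\nu$ are conjugate over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $z=z_0-\e/\tp$, $E_0=E(z_0)$ and $\e'=\e/(1-E_0\e)$. By \eqref{e:Serre} and \eqref{e:Eta},
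\[ F(z)=(1-E_0\e)^{-k}F(P_0(\e'))\quad\text{and}\quad\omega(z_0)+(z-z_0)\dot\omega(z_0)=(1-E_0\e)\big(\omega(P_0)+\e'\eta(P_0)\big). \]
Since $d\e=(1-E_0\e)^2d\e'$, every form $J$ of degree $w$ satisfies
\begin{equation}\label{e:Dict}
\rho_{P_0}(J)=-\tp\,\Res_{z=z_0}J\big(\omega(z_0)+(z-z_0)\dot\omega(z_0)\big)F(z)\,dz .
\end{equation}
This proves {\bf 1}.

\noindent
For {\bf 2}, choose a non-scalar matrix $\gamma=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$ over $A$ with nonzero determinant and $\gamma z_0=z_0$. Put $\nu(z)=a_3z+a_4$. The inclusion $\nu(z)\Lambda_{\gamma z}\subseteq\Lambda_z$ gives an isogeny $\iota_z$, holomorphic in $z$, with $\omega(z)\iota_z=\nu(z)\omega(\gamma z)$. Differentiation kills $q$-th powers, so modulo polynomials
\[ \dot\omega(z)\iota_z=a_3\,\omega(\gamma z)+\frac{\det\gamma}{\nu(z)}\,\dot\omega(\gamma z). \]
Put $\iota=\iota_{z_0}$, $\nu=\nu(z_0)$ and $\bar\nu=\nu(\bar z_0)=\det\gamma/\nu$. At $z_0$ we get $\omega\iota=\nu\omega$ and $\dot\omega\iota=a_3\omega+\bar\nu\dot\omega$. Hence $\iota$ acts by $\nu$ on $\ell_{z_0}$ and by $\bar\nu$ on $\ell_{\bar z_0}$. The corresponding endomorphism of $\phi^P$ is defined over $L$, and so is its matrix on $\cD(P)$. Its linear coefficient $\nu\notin K$ lies in $L$, so it is separable over $K$ and $\nu\neq\bar\nu$.
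\end{proof}

\subsection{The case without complex multiplication}
Suppose that $\phi^P$ has endomorphism ring $A$ over $\C_\infty$. By Pink's theorem \cite[Theorem 0.1]{Pi}, the Galois representation $\varrho$ on the $\theta$-adic Tate module of $\phi^P$ has open image in $\GL_2$ of the $\theta$-adic completion of $A$. This remains true over any finite extension of $L$.

By Chebotarev's theorem, there are then infinitely many good primes $\fP$ of residue degree $1$ at which the trace $a$ of Frobenius is nonzero. Since $\deg a\leqslant d/2$, we have $v(a)=0$. At such a prime $\sigma P=P$ and $v(\det\Phi)=1$. By \eqref{e:CharPol}, the eigenvalues of $\Phi$ on $\cD(P)$ have valuations $0$ and $1$.

\begin{prop}\label{p:Trans}
At such a prime, the eigenline $\ell$ of $\Phi$ for the eigenvalue of valuation $1$ is not defined over an algebraic extension of $L$.
\end{prop}

\begin{proof}
The second step below is Mahler's method (see \cite{Fe} for its general form in characteristic $p$). Write $L_\fP=\F_Q((\wp))$ and suppose that $\ell$ is algebraic. We freely replace $L$ by finite extensions inside $L_\fP$. So we may assume that $\F_Q\subset L$ and that $\ell$ is spanned by a solution $y$ of \eqref{e:Rec} at $P$ with all $y_n\in L$. Put $\mathfrak o:=L\cap\F_Q[[\wp]]$.

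\smallskip\noindent
{\em A functional equation.} Let $t$ be a variable, fixed by the twists $(n)$, and put
\[ \Theta:=\begin{pmatrix}-g_P^q/\Delta_P&(t-\theta^{q^2})/\Delta_P\\1&0\end{pmatrix},\qquad M:=\Theta\,\Theta^{(1)}\cdots\Theta^{(d-1)} . \]
Embed $L(t)$ in $L((\zeta))$ by sending $\sum_ib_i\wp^i\in L$ (with $b_i\in\F_Q$) to $\sum_ib_i\zeta^i$, and $t$ to the constant $\theta$. The twist $(d)$ becomes the substitution $\zeta\mapsto\zeta^Q$, and $M$ becomes a matrix $M(\zeta)$ over $\mathfrak o[[\zeta]]$. Put $\zeta_n:=\wp^{Q^n}$ and let $\mathbf y_n$ be the column vector with entries $y_{dn},y_{dn+1}$. Then \eqref{e:Rec} gives
\[ \mathbf y_n=M(\zeta_n)\,\mathbf y_{n+1},\qquad v(\det M(\zeta_n))=1 . \]
Write $\Phi y=\wp\mu^{-1}y$, with $\mu$ a unit. Then $(M(0)-\mu)\mathbf y_n\to0$, while $v(\mathbf y_n)\leqslant v(\mathbf y_0)$. So $\mu$ is an eigenvalue of $M(0)$, and the other eigenvalue has valuation $1$. Enlarge $L$ and make a constant change of basis over $\mathfrak o$ so that $M(0)$ is diagonal with first entry $\mu$. In these coordinates, the ratio $e_n\in L$ of the second entry of $\mathbf y_n$ to the first tends to $0$.

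Write $M(\zeta)=(m_{il})$ in these coordinates. Iteration produces a unique $e\in\zeta\mathfrak o[[\zeta]]$ with
\[ e(\zeta)=\frac{m_{21}+m_{22}\,e(\zeta^Q)}{m_{11}+m_{12}\,e(\zeta^Q)} . \]
At $\zeta=\zeta_n$, this fractional linear map preserves $\wp\cO$ and raises the valuation of differences by $1$. It sends $e_{n+1}$ to $e_n$, and $e(\zeta_{n+1})$ to $e(\zeta_n)$. Hence $e_n=e(\zeta_n)$ for all $n$.

\smallskip\noindent
{\em The series $e$ is algebraic.} By the height of an element of $L$ we mean the degree of its divisor of poles. The entries of $M(\zeta_n)$ lie in $L$ and have height $O(Q^n)$, so $e_n$ has height $O(Q^n)$ too. Suppose that $e$ is transcendental over $L(\zeta)$, and let $D\geqslant1$. By linear algebra there is a polynomial $Z\neq0$ over $\mathfrak o$, of degree at most $D$ in each of two variables, with
\[ Z(\zeta,e(\zeta))=b\,\zeta^{N}+\cdots,\qquad b\neq0,\quad N\geqslant D^2 . \]
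For large $n$, the element $Z(\zeta_n,e_n)\in L$ has valuation exactly $v(b)+NQ^n$. So it is nonzero, of height at least $D^2Q^n$. On the other hand, its height is at most $c_1DQ^n+c_2(D)$, with $c_1$ independent of $D$ and $n$. Taking $D>c_1$ gives a contradiction.

\smallskip\noindent
{\em Conclusion.} The image of $L(t)$ contains $\F_Q(\zeta,\theta)$, so $e$ is algebraic over it. In the original coordinates, $e$ thus defines a point $\mathbf e$ of the projective line, algebraic over $L(t)$, with $\mathbf e(\zeta)=M\mathbf e(\zeta^Q)$. Let $\mathcal Q$ be the irreducible binary form over $L(t)$ which vanishes at $\mathbf e$. The form $\mathcal Q^{(d)}\circ M^{-1}$ has the same degree and also vanishes at $\mathbf e$. Hence $\mathcal Q\circ M$ is proportional to $\mathcal Q^{(d)}$.

The $\theta$-adic Tate module of $\phi^P$ is the $\F_q[[t]]$-module of solutions $s\in L^\sep[[t]]$ of
\[ (\theta-t)s+g_Ps^{(1)}+\Delta_Ps^{(2)}=0 . \]
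Let $s_1,s_2$ be a basis. Then $W:=s_1s_2^{(1)}-s_2s_1^{(1)}$ is nonzero and satisfies $\Delta_PW^{(1)}=(\theta-t)W$. It follows that the series $\psi_i:=s_i^{(1)}/((\theta-t)W)$ satisfy
\[ \Delta_P\psi_i+g_P^q\psi_i^{(1)}+(\theta^{q^2}-t)\psi_i^{(2)}=0 . \]
So the invertible matrix $\Psi$ with rows $(\psi_1,\psi_2)$ and $(\psi_1^{(1)},\psi_2^{(1)})$ satisfies $\Psi=\Theta\Psi^{(1)}=M\Psi^{(d)}$. Up to scalars, the Galois group acts on $\Psi$ by right multiplication by $\varrho$. The form $\mathcal Q\circ\Psi$ is proportional to its own twist by $(d)$, hence to a form $\mathcal Q_0$ over $\F_Q((t))$. The latter is fixed by the Galois group of $L$. Therefore the image of $\varrho$ permutes the finitely many zeros of $\mathcal Q_0$. This is impossible, because that image is open and so Zariski dense in $\GL_2$.
\end{proof}

\subsection{The characterization of magnetic forms}
We can now combine the previous results.

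\begin{thm}\label{t:Mag}
Let $F$ be a separable meromorphic cusp form of weight $k$ and type $m$, and let $1\leqslant r\leqslant k-1$.
\begin{enumerate}[{\bf 1.}]
\item If $F$ is $r$-magnetic, then \eqref{e:Cond} holds at every pole $z_0\in\Omega$.
\item If \eqref{e:Cond} holds at every pole, then $\T F$ is $r$-magnetic for every $\T$ in the Hecke algebra with $\T S_{k,m}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{l:Dict}, Condition \eqref{e:Cond} says that $\rho_P$ vanishes along the two eigenlines in the CM case, and along every line otherwise.

\noindent
In the CM case, let $\omega=\omega(P)$ and $\omega^*$ span the eigenlines over $L$. For almost all $\fP$, the vectors $\sigma^s\omega$ and $\sigma^s\omega^*$ form a basis of $\cD(\sigma^sP)$ for every $s$. They are eigenvectors of $\sigma^s\iota$, with eigenvalues $\sigma^s\nu$ and $\sigma^s\bar\nu$. By \eqref{e:PhiComm}, the matrix of $\Phi^s$ in these bases is diagonal or antidiagonal. Since $\Phi\,\cD(P)=\cD^1(\sigma P)$, we have, up to units,
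\begin{equation}\label{e:CM}
(\Phi\omega,\ \Phi\omega^*)=\begin{cases}(\sigma\omega,\ \wp\,\sigma\omega^*)&\text{if $\wp$ splits in }K(\nu),\\(\wp\,\sigma\omega^*,\ \sigma\omega)&\text{if $\wp$ is inert in }K(\nu).\end{cases}
\end{equation}

\smallskip\noindent
{\bf 1.} By \eqref{e:UT}, the statements of Proposition \ref{p:Crit} hold for almost all $\fP$. Let $P$ be a CM pole, and let $X_1,X_2$ be the coordinates dual to $\omega,\omega^*$. Put $b_i:=\rho_P(X_1^{w-i}X_2^i)\in L$. The case $s=1$ and \eqref{e:CM} give $v(b_i)\geqslant r-i$ at almost all split primes, and $v(b_i)\geqslant r-(w-i)$ at almost all inert primes. There are infinitely many primes of each kind. Hence $b_i=0$ whenever $i<r$ or $w-i<r$, as required.

\noindent
Now let $P$ be a pole without CM, and take $\fP$ and $\ell$ as in Proposition \ref{p:Trans}. Choose integral coordinates $X_1=\Lambda_\ell$ and $X_2$ in which $\Phi$ is diagonal. Composition with $\Phi^s$ multiplies $X_1^{w-i}X_2^i$ by an element of valuation $is$. Letting $s\to\infty$, we find that $\rho_P$ annihilates this monomial for $i<r$. Thus $\rho_P$ vanishes along $\ell$. As $\ell$ is transcendental and the condition is closed over $L$, the residue $\rho_P$ vanishes along every line.

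\smallskip\noindent
{\bf 2.} Fix a pole $P$ and $s\geqslant0$. There are bases $y_1,y_2$ of $\cD(P)$ and $y_1',y_2'$ of $\cD(\sigma^sP)$ such that $\Phi^sy_i=\mu_iy_i'$ and $\rho_P$ vanishes along the lines spanned by $y_1$ and $y_2$. Indeed, we may take the eigenvectors in the CM case, and use the Smith normal form otherwise. We have $\mu_i\in\cO$ and $v(\mu_1\mu_2)=s$. In the dual coordinates, $\rho_P(X_1^{w-i}X_2^i)=0$ unless $r\leqslant i\leqslant w-r$, and in this range $v(\mu_1^{w-i}\mu_2^i)\geqslant rs$.

\noindent
So the statements of Proposition \ref{p:Crit} hold for almost all $\fP$. By Lemma \ref{l:Dual}, $T^sF$ is congruent to a cusp form modulo $\wp^{rs}$. The operator $\T$ preserves integrality and commutes with $T$. Hence $v(T^s\T F)\geqslant rs$ for all $s$, and \eqref{e:UT} concludes the proof.
\end{proof}

\begin{cor}\label{c:BDM}
Consider separable meromorphic cusp forms of weight $k$ and type $m$.
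\begin{enumerate}[{\bf 1.}]
\item All $1$-magnetic forms satisfy \eqref{e:BDM} if and only if $k-1=cp^e$ with $1\leqslant c<p$ and $e\geqslant0$.
\item Let $k\geqslant4$ be even. All $(\frac k2-1)$-magnetic forms satisfy \eqref{e:BDM} if and only if $\frac k2$ is not a power of $p$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\mathcal Z_r$ be the space of linear maps on binary forms of degree $w$ which vanish along every line. It is defined over $\F_p$. We claim that all $r$-magnetic forms satisfy \eqref{e:BDM} if and only if $\mathcal Z_r=0$. If $\mathcal Z_r=0$, this follows from Theorem \ref{t:Mag}.{\bf 1} and \eqref{e:Dict}.

\noindent
Suppose that $\mathcal Z_r\neq0$, and let $j(z_0)=1/\theta$. This value is not integral, so $z_0$ is not a CM point. For $1\leqslant i\leqslant k-1$, the form $G_0^{-1}(j-1/\theta)^{-i}D_1j$ vanishes at infinity and has poles, of order $i$, only on the orbit of $z_0$. A $K^\sep$-linear combination $F$ of these forms therefore has a nonzero residue lying in $\mathcal Z_r$. By Theorem \ref{t:Mag}.{\bf 2}, the form $\Pi_\theta(T_\theta)F$ is $r$-magnetic. It is separable, because isogenies are separable in generic characteristic.

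\noindent
Put $N=\deg\Pi_\theta$. The form $\Pi_\theta(T_\theta)F$ is the sum of $\theta^{(k-1)N}F(\theta^Nz)$ and of multiples of functions $F((\theta^iz+b)/\theta^l)$ with $i<N$, $l\geqslant0$ and $b\in A$. At $z_1:=z_0/\theta^N$, the argument of such a function is $(z_0+b\theta^{N-i})/\theta^{N-i+l}$. This is not in the orbit of $z_0$, because only scalar matrices over $K$ fix $z_0$. Hence \eqref{e:BDM} fails at $z_1$, and the claim is proved.

\noindent
For $r=1$, the powers $(X+bY)^w$ span the same space as the monomials $X^{w-n}Y^n$ with $\binom wn\not\equiv0\pmod p$. By Lucas's theorem, these are all the monomials exactly when every digit of $w$, except possibly the leading one, is $p-1$. This gives {\bf 1}.

\noindent
For $w=2r$, vanishing along the two axes forces an element of $\mathcal Z_r$ to be a multiple of the coefficient of $X^rY^r$. On $(X+bY)^{r+i}Y^{r-i}$ this coefficient equals $\binom{r+i}{i}b^i$. Thus $\mathcal Z_r\neq0$ if and only if $p$ divides $\binom{r+i}i$ for all $1\leqslant i\leqslant r$. By Kummer's theorem, this holds if $r+1$ is a power of $p$. Otherwise it fails when $i$ is the largest power of $p$ dividing $r+1$. This gives {\bf 2}.
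\end{proof}

\begin{exe}
The exceptional weights in Corollary \ref{c:BDM}.{\bf 2} have a simple source. We have $U(f^{p^e})=\wp^{p^e-1}(Uf)^{p^e}$. So, for any $j_0\in K^\sep$, the form
\[ \left(\frac{D_1j}{j-j_0}\right)^{p^e} \]
of weight $2p^e$ is $(p^e-1)$-magnetic, whether or not $j_0$ is a CM invariant.
\end{exe}

\end{document}
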